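# Sharp Besov regularity for Brenier maps and the Monge–Ampère equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolesnikov and Tikhonov proved that the Brenier potential from $e^{-V}dx$ to a compactly supported log-concave measure satisfies $D^2\Phi\in W^{\varepsilon,1}_{loc}$ for $\varepsilon<\gamma/2$ when $V$ has one-sided smoothness $\gamma+1/p$ in $L^p$. Under weaker hypotheses we obtain every $\varepsilon<1$ with $\varepsilon\le\min\{p\gamma,\gamma+1/p\}$, and we show that this range is exact in every dimension $d\ge4$. We also prove a global, dimension-free bound for the Hessian. Finally, in every dimension $d\ge 2$ we find the optimal integrability and fractional differentiability exponents of the Hessian for strictly convex Alexandrov solutions whose density is bounded above and below and lies in $W^{s,p}$, with $p\ge2$ and $1/p<s<1$.

## 1. Introduction

Let $\mu=f\,dx$ and $\nu=g\,dx$ be probability measures on $\mathbb R^d$, where $g$ is log-concave with compact support $K$. Let $\Phi:\mathbb R^d\to\mathbb R$ be a convex function whose gradient pushes $\mu$ to $\nu$, chosen so that $\partial\Phi(\mathbb R^d)\subset K$. Write
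$$\Delta_yF=F(\cdot+y)-F,\qquad \delta_yF=\Delta_yF+\Delta_{-y}F,\qquad t^\pm=\max\{\pm t,0\}.$$
We denote the pointwise (Alexandrov) Hessian by $D_a^2\Phi$. A statement that $D^2\Phi$ belongs to a function space refers to the distributional Hessian, so it includes the absence of a singular part.

### Known results

Kolesnikov and Tikhonov [KT] consider $f=e^{-V}$ locally bounded away from zero, such that
$$\int_{|y|<1}\frac{\|(\delta_yV)^+\|_{L^p(\mu)}}{|y|^{d+\gamma+1/p}}\,dy<\infty \tag{1}$$
for some $p\ge1$ and $0<\gamma<1$. They require this on every ball $\{|y|<R\}$. They also assume that $V=V_0+V_1$ with $V_0$ bounded and $|\nabla V_1|\in L^1(\mu)$. Their conclusion is that $D^2\Phi\in W^{\varepsilon,1}_{loc}$ for $\varepsilon<\gamma/2$, and hence $D^2\Phi\in L^r_{loc}$ for $r<d/(d-\gamma/2)$. On the torus they indicate an iteration that improves the integrability exponent, but this exponent still tends to $1$ as $d\to\infty$. I know of no later improvement under these hypotheses.

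For strictly convex Alexandrov solutions of $\det D^2\Phi=f$ with $\lambda\le f\le1/\lambda$, the following is known.

* Caffarelli [C1, C2] proved interior $C^{1,\alpha}$ regularity. He also proved $W^{2,r}$ regularity for all $r$ when $f$ is continuous, and $C^{2,\alpha}$ regularity when $f\in C^\alpha$. Huang [H] treated data of VMO type.
* After the $W^{2,1}$ theorem of De Philippis and Figalli [DF], De Philippis–Figalli–Savin [DFS] and Schmidt [S] proved that $\Phi\in W^{2,r_0}_{loc}$ for some $r_0(d,\lambda)>1$. By Wang's examples [W], $r_0\to1$ as $\lambda\to0$.
* In the plane, Lu, Yan, Yu and Zhou [LYYZ] recently found the optimal exponent $(1+\lambda)/(1-\lambda)$.

Global dimension-free Hessian bounds are known for smoother sources. Kolesnikov [K] bounds $\|\Phi_{ee}\|_{L^p(\mu)}$ by $\|V_e\|_{L^p(\mu)}$ for $p\ge2$ and *uniformly* log-concave targets, and gives related estimates for third derivatives. Gwóźdź [G] bounds $\Phi_{ee}$ by the width of $K$ when $D^2V$ is bounded above.

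### New results

**Theorem 1.** *Let $f=e^{-V}$ be locally bounded away from zero and satisfy (1), with $1\le p<\infty$ and $0<\gamma<1$. Then $|D^2\Phi|\in L^{1+p\gamma}(\mu)$. Moreover $D^2\Phi\in W^{\varepsilon,1}_{loc}$ for every $\varepsilon\in(0,1)$ such that*
$$\varepsilon\le\min\{p\gamma,\ \gamma+1/p\}. \tag{2}$$

The bound in (2) is always at least twice that of [KT], the endpoint is included, and the decomposition of $V$ is not needed. Theorem 1 follows from the next result, in which $f$ may vanish or be unbounded. Let $|K|_e$ be the width of $K$ in the direction of a unit vector $e$.

**Theorem 2.** *Let $p\ge2$, $1/p<s<1$ and $\theta=sp$. Suppose that $u=f^{1/p}\in W^{s,p}(\mathbb R^d)$.*

*(a) For every unit vector $e$, with a constant independent of $d$,*
$$\int\langle D^2_a\Phi\,e,e\rangle^{\theta}\,d\mu\le C(s,p)\,|K|_e^{\theta}\int_0^\infty\|\Delta_{te}u\|_p^p\,\frac{dt}{t^{1+\theta}} .$$

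*(b) Suppose $f$ is locally bounded away from zero in an open set $\Omega$. Then $D^2\Phi\in L^\theta_{loc}(\Omega)$. Moreover $D^2\Phi\in W^{\varepsilon,q}_{loc}(\Omega)$ whenever $1\le q\le2$, $0<\varepsilon\le\theta/q-1$ and $\varepsilon<s$. The last condition can be replaced by $\varepsilon\le s$ if $u\in B^s_{p,q}(\mathbb R^d)$.*

For strictly convex potentials there is a further gain when $d<2\theta$. Put
$$\beta_*(\theta)=\min\{1,\ (2-2\theta/d)^+\}.$$

**Theorem 3.** *Let $p\ge2$, $1/p<s<1$ and $\theta=sp$. Assume one of the following.*

*(i) $\Phi$ is as in Theorem 2 and is strictly convex, and $f$ is locally bounded away from zero in $\Omega=\mathbb R^d$.*

*(ii) $\Phi$ is a strictly convex Alexandrov solution of $\det D^2\Phi=f$ in an open convex set $\Omega$, where $0<\lambda\le f\le1/\lambda$ and $f\in W^{s,p}_{loc}(\Omega)$.*

*Then, with $\beta_*=\beta_*(\theta)$ and $\theta/0=\infty$,*
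$$D^2\Phi\in L^r_{loc}(\Omega)\quad\text{for } 1\le r<\theta/\beta_*,$$
$$D^2\Phi\in W^{\varepsilon,q}_{loc}(\Omega)\quad\text{for } 1\le q\le2,\ \ 0<\varepsilon<\min\{s,\ \theta/q-\beta_*\}.$$

For $\theta<d$ the density may be discontinuous, and the integrability threshold is $\max\{\theta,\frac{d\theta}{2(d-\theta)}\}$. Unlike the exponents in [DFS, S, LYYZ], it does not depend on $\lambda$.

**Theorem 4 (sharpness).** *Let $d\ge2$.*

*(a) Suppose $d\ge4$, or $d=3$ and $p\gamma\le1/2$. For each $\varepsilon\in(0,1)$ violating (2), there are data satisfying all the hypotheses of [KT] for which $D^2\Phi\notin W^{\varepsilon,1}_{loc}$.*

*(b) In both settings of Theorem 3, the first conclusion can fail for any $r>\theta/\beta_*$. The second can fail for any $\varepsilon\in(0,1)$ with $\varepsilon>\min\{s,\theta/q-\beta_*\}$. In particular, the exponents of Theorem 2 are optimal when $d\ge2\theta$.*

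For $d=2$, strict convexity in Theorem 3(i) is automatic by Alexandrov's theorem (see [F]). For $p\ge2$, the proofs below then show that the optimal planar threshold under (1) is $\min\{2p\gamma,\gamma+1/p,1\}$. I do not claim optimality under (1) in the remaining cases with $d\le3$, and I do not decide the borderline exponents in Theorem 3.

### Method

Lemma 5 is a form of the weighted above-tangent inequality of [K, KT]. We prove it by a finite convex perturbation of $\Phi$, in the spirit of McCann's proof of the Prékopa–Leindler inequality. The gain over [KT] has two sources. We apply Cauchy–Schwarz on each short segment rather than globally. We also sum by parts so that the data enter quadratically, which is a discrete version of an integration by parts in [K].

The scales are summed by a Hedberg-type optimization. The use of volumes of sections in Section 6 is related to arguments of Urbas and of Collins–Mooney [CM]. The main example combines Wang's anisotropic scaling [W] with a Cantor-type iteration; compare [Mo, LYYZ].

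## 2. Standard facts

For the following facts on Besov spaces, see [T, Chapter 1] and [DS].

**(B1)** Let $0<s<1$ and $1\le p,\kappa<\infty$. A function $u\in L^p(\mathbb R^d)$ lies in $B^s_{p,\kappa}$ if and only if $|y|^{-s}\|\Delta_yu\|_p\in L^\kappa(|y|^{-d}dy)$. Equivalently, $\big(2^{ks}\sup_{|y|\le2^{-k}}\|\Delta_yu\|_p\big)_{k\ge0}\in\ell^\kappa$. Also $W^{s,p}=B^s_{p,p}$.

**(B2)** Let $F$ be continuous, $O$ a ball, $0<\varepsilon<1$ and $1\le q<\infty$. If
$$\int_{|y|<h}|y|^{-d-(2+\varepsilon)q}\,\|\Delta_y\delta_yF\|_{L^q(O)}^q\,dy<\infty$$
for some $h>0$, then $D^2F\in W^{\varepsilon,q}_{loc}(O)$. This is the characterization of $B^{2+\varepsilon}_{q,q}$ by third differences.

Call $(f,g,\Phi)$ a *transport triple* if $f\ge0$ is integrable, $g$ is log-concave, $\Phi:\mathbb R^d\to\mathbb R$ is convex, and $\nabla\Phi$ pushes $\mu=f\,dx$ to $g\,dx$. The total mass need not be $1$. McCann's change of variables theorem [Mc, §4] gives
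$$f=g(\nabla\Phi)\det D_a^2\Phi\quad\mu\text{-a.e.}, \tag{3}$$
$$\int g(\nabla\Psi)\det D^2_a\Psi\,dx\le\int g\,dx=\int f\,dx\quad\text{for every convex }\Psi:\mathbb R^d\to\mathbb R. \tag{4}$$
Inequality (4) is the area formula on the set where $D^2_a\Psi>0$, on which $\nabla\Psi$ is injective.

## 3. An estimate at one scale

**Lemma 5.** *Let $(f,g,\Phi)$ be a transport triple. Let $p>2$, $n>0$, $m=n(1-2/p)$ and $y\neq0$. Suppose that $u=f^{1/p}$ is continuous on lines parallel to $y$ and vanishes off $\operatorname{supp}\mu$. Suppose also that $v=\delta_y\Phi<\Lambda$ on $\operatorname{supp}\mu$. Put*
$$z=\min\{v/\Lambda,1\},\qquad \omega(x)=\operatorname*{osc}_{[x-2y,\,x+2y]}u,\qquad Y=\int z^n\,d\mu+\|\omega\|_p^p .$$
*Then, with $C=C(n,p)$,*
$$\int|\Delta_y(z^{m/2})|^2\,d\mu\le C\|\omega\|_p^2\,Y^{1-2/p}. \tag{5}$$
*If $1/q=1/n+1/p$ and $1\le q\le2$, then also*
$$\int|\Delta_yz|^q\,d\mu\le C\|\omega\|_p^q\,Y^{1-q/p}. \tag{6}$$

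*Proof.* Write $F_\pm=F(\cdot\pm y)$, $F_{++}=F(\cdot+2y)$ and $\partial_y=y\cdot\nabla$. Let $A=D^2_a\Phi$, and set
$$\Gamma=|\Delta_y(z^{m/2})|\le1,\qquad X=\int\Gamma^2d\mu<\infty,\qquad E=\int(z^mu^{p-2}\omega^2+\omega^p)\,dx .$$
By Hölder's inequality, $E\le2\|\omega\|_p^2Y^{1-2/p}$. So (5) follows once we show $X\le CE$.

Define
$$G=\{u>0,\ u/3\le u_\pm\le3u\},\qquad G'=\{\omega<u/2\}.$$
If $x\in G'$, then $u(x)/2<u<3u(x)/2$ on $[x-2y,x+2y]$, and therefore $[x,x+y]\subset G$. Off $G'$, and in particular off $G$, we have $f+f_++f_-\le C\omega^p$.

**Step 1: a convex perturbation.** Let
$$\Theta(t)=\tfrac14\int_0^t\min\{t'/\Lambda,1\}^m\,dt',\qquad \tau=\Theta'(v)=z^m/4,\qquad \Psi=\Phi+\Theta(v).$$
On $[0,\infty)$, the function $\Theta$ is a supremum of affine functions with slopes $a\in[0,1/4]$. Hence $\Psi$ is a supremum of functions $(1-2a)\Phi+a\Phi_++a\Phi_-+\text{const}$, so it is convex.

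For a.e. $x\in G$, the matrices $A,A_\pm$ are positive definite by (3), and so $0<v(x)<\Lambda$. At such points,
$$\nabla\Psi=(1-2\tau)\nabla\Phi+\tau\nabla\Phi_++\tau\nabla\Phi_-,\qquad D^2_a\Psi=A_\tau+\Theta''(v)\,\nabla v\otimes\nabla v,$$
where $A_\tau=(1-2\tau)A+\tau A_++\tau A_-$. By (3) and the log-concavity of $g$ and of the determinant,
$$g(\nabla\Psi)\det A_\tau\ge F:=f^{1-2\tau}f_+^\tau f_-^\tau\ge3^{-p}f .$$
Put $b=\langle(A_-+A+A_+)y,y\rangle$. By Cauchy–Schwarz,
$$\frac{\det D_a^2\Psi}{\det A_\tau}=1+\Theta''(v)\langle A_\tau^{-1}\nabla v,\nabla v\rangle\ge1+\frac m4\,\frac{\Lambda z^{m-1}(\partial_yz)^2}{b}.$$
Thus (4) yields
$$J:=\int_G\frac{\Lambda z^{m-1}(\partial_yz)^2}{b}\,d\mu\le C\int(f-1_GF)\,dx. \tag{7}$$

**Step 2: summation by parts.** We have $e^t\ge1+t$, and $\log t\ge t-1-C(t-1)^2$ for $t\in[3^{-p},3^p]$. On $G$ we also have $|f_\pm/f-1|\le C\omega/u$. Hence, on $G$,
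$$F\ge f+\tau\,\delta_yf-C\tau u^{p-2}\omega^2 .$$
Off $G$ we have $f+\tau\delta_yf\le C\omega^p$. Therefore
$$\int(f-1_GF)\,dx\le-\int\tau\,\delta_yf\,dx+CE=\int\Delta_y\tau\,\Delta_yf\,dx+CE .$$
Now $|\Delta_y\tau|\le\min\{1,\Gamma^2+\Gamma z^{m/2}\}$ and $|\Delta_yf|\le C(u^{p-1}\omega+\omega^p)$. For any $\eta>0$, Young's inequality gives
$$\Gamma z^{m/2}u^{p-1}\omega\le\eta\Gamma^2f+C_\eta z^mu^{p-2}\omega^2,\qquad \Gamma^2u^{p-1}\omega\le\eta\Gamma^2f+C_\eta\omega^p .$$
Inserting these bounds in (7) and renaming $\eta$, we obtain
$$J\le\eta X+C_\eta E\quad\text{for every }\eta>0. \tag{8}$$

**Step 3: Cauchy–Schwarz on a segment.** For a.e. $x$, convexity of $\phi(t)=\Phi(x+ty)$ gives
$$\int_0^1\langle A(x+ty)y,y\rangle\,dt\le[\phi(2)-\phi(1)]-[\phi(0)-\phi(-1)]=v(x)+v_+(x).$$
For $x\in G'$, the segment $[x-2y,x+2y]$ lies in $\operatorname{supp}\mu$, where $v=\Lambda z$. So for a.e. $x\in G'$,
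$$\int_0^1b(x+ty)\,dt\le2\Lambda Z(x),\qquad Z:=z_-+z+z_++z_{++}.$$
For a.e. $x\in G'$ we have $A>0$ a.e. on that segment, so $z$ is positive and Lipschitz on $[x,x+y]$. Consequently,
$$\max\{z,z_+\}\,\Gamma^2\le|\Delta_y(z^{(m+1)/2})|^2\le CZ\int_0^1\frac{\Lambda z^{m-1}(\partial_yz)^2}{b}(x+ty)\,dt .$$
On $G'$ we have $f(x)\le2^pf(x+ty)$ for $|t|\le1$. Fubini's theorem therefore gives
$$\int_{G'}\frac{\max\{z,z_+\}}{Z}\,\Gamma^2\,d\mu\le CJ. \tag{9}$$

Fix $N>1$. At a point where $\max\{z_-,z_{++}\}\le N\max\{z,z_+\}$, the fraction in (9) is at least $1/(2N+2)$. At any other point, $\max\{\Gamma_-,\Gamma_+\}\ge(N^{m/2}-1)\Gamma$. Since $\int_{G'}\Gamma_\pm^2\,d\mu\le2^pX$ and $\mu(\mathbb R^d\setminus G')\le CE$, we get
$$X\le CE+C(2N+2)J+2^{p+1}(N^{m/2}-1)^{-2}X .$$
Choose $N$ large, and then $\eta$ small in (8). This gives $X\le CE$ and proves (5).

**Step 4: proof of (6).** The hypotheses on $q$ give $m\le2$ and $q(1-m/2)=n(1-q/2)$. By the mean value theorem,
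$$|\Delta_yz|\le\tfrac2m\,\Gamma\max\{z,z_+\}^{1-m/2}.$$
Since $f\le C(f_++\omega^p)$, we have $\int\max\{z,z_+\}^n\,d\mu\le CY$. Hölder's inequality gives $\int|\Delta_yz|^q\,d\mu\le CX^{q/2}Y^{1-q/2}$, and (6) follows from (5). ∎

## 4. Summing the scales

**Proposition 6.** *Let $(f,g,\Phi)$ be a transport triple with $u=f^{1/p}\in W^{s,p}(\mathbb R^d)$, where $p>2$ and $1/p<s<1$. Put $\theta=sp$. Let $\beta,L,h_0>0$ and $r=\theta/\beta$. Let $e$ be a unit vector such that*
$$\delta_{he}\Phi<Lh^{2-\beta}\quad\text{on }\operatorname{supp}\mu,\ \text{ for } 0<h\le h_0. \tag{10}$$
*For $k\ge0$, put $h_k=2^{-k}h_0$, $w_k=h_k^{-2}\delta_{h_ke}\Phi$ and $a_k=h_k^{-s}\|\Delta_{h_ke}u\|_p$.*

*(a) With $C=C(s,p,\beta)$,*
$$\int\sup_kw_k^r\,d\mu\le C\mathcal B,\qquad \mathcal B:=L^r\Big(\sum_ka_k^p+h_0^{-\theta}\mu(\mathbb R^d)\Big).$$

*(b) Suppose that (10) holds for every $e$, and that $f\ge c>0$ a.e. on a ball $O$. Let $1\le q\le2$ and $\varepsilon=\theta/q-\beta>0$. If $\varepsilon<s$, or if $\varepsilon=s$ and $u\in B^s_{p,q}$, then $D^2\Phi\in W^{\varepsilon,q}_{loc}(O)$.*

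*Proof.* On almost every line parallel to $e$, the function $u$ belongs to $W^{s,p}(\mathbb R)\subset C(\mathbb R)$. We may therefore choose a representative as in Lemma 5.

Apply that lemma with $y=\pm h_ke$ and $\Lambda=Lh_k^{2-\beta}$, and call the resulting objects $z_k,\omega_k,Y_k$. They do not depend on the sign. Put $M_k=Lh_k^{-\beta}$ and $c_k=h_k^{-s}\|\omega_k\|_p$. Then $M_k^r=L^rh_k^{-\theta}$. Also $w_k\ge M_kz_k$ everywhere, with equality on $\operatorname{supp}\mu$.

Dyadic subdivision of the segment gives
$$\omega_k(x)\le4\sum_{j\ge0}\ \max_{-2^{j+1}\le i<2^{j+1}}|\Delta_{h_{k+j}e}u(x+ih_{k+j}e)|.$$
Hence $c_k\le C\sum_{j\ge 0}2^{-j(s-1/p)}a_{k+j}$, and so
$$\|(c_k)\|_{\ell^\kappa}\le C\|(a_k)\|_{\ell^\kappa}\qquad(\kappa\ge1). \tag{11}$$

Fix $N$. Let $w^*=\max_{k\le N}w_k$ and $\mathcal W=\int(w^*)^r\,d\mu$, which is finite by (10). If $n>r$, summing two geometric series gives
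$$\sum_{k\le N}M_k^rz_k^n\le\sum_kM_k^r\min\{1,w^*/M_k\}^n\le C(w^*)^r .$$
Together with (11), this shows that
$$\sum_{k\le N}M_k^rY_k\le C(\mathcal W+\mathcal B)\qquad(n>r). \tag{12}$$

(a) Choose $n>r$ with $m=n(1-2/p)<r$. Put
$$\Gamma_k=|\Delta_{h_ke}(z_k^{m/2})|+|\Delta_{-h_ke}(z_k^{m/2})|,\qquad S^2=\sum_{k\le N}M_k^r\Gamma_k^2 .$$
By (5), Hölder's inequality for sums, (11) and (12),
$$\int S^2\,d\mu\le C\mathcal B^{2/p}(\mathcal W+\mathcal B)^{1-2/p}. \tag{13}$$

We have the identity
$$w_{k-1}=\tfrac14\big[w_k(\cdot+h_ke)+2w_k+w_k(\cdot-h_ke)\big].$$
Its right side is at least $M_k$ times the least of the three corresponding values of $z_k$. Hence, on $\operatorname{supp}\mu$,
$$w_k^{m/2}\le w_{k-1}^{m/2}+M_k^{m/2}\Gamma_k .$$
Also $w_k\le M_j$ there for $k\le j$. By telescoping and Cauchy–Schwarz, for every $j\ge0$,
$$(w^*)^{m/2}\le M_j^{m/2}+\sum_{j<k\le N}M_k^{m/2}\Gamma_k\le M_j^{m/2}+CM_j^{(m-r)/2}S .$$
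At each point, take the least $j\ge0$ with $M_j^{r/2}\ge S$. This gives $(w^*)^r\le C(M_0^r+S^2)$.

Integrating and using (13), we get
$$\mathcal W\le C\mathcal B+C\mathcal B^{2/p}(\mathcal W+\mathcal B)^{1-2/p}.$$
Therefore $\mathcal W\le C\mathcal B$. Now let $N\to\infty$.

(b) Define $n$ by $1/q=1/n+1/p$, so that $\theta/n=\beta+\varepsilon-s$. By (6),
$$\sum_kh_k^{-\theta}\int|\Delta_{h_ke}z_k|^q\,d\mu\le C\sum_kc_k^q\,(h_k^{-\theta}Y_k)^{1-q/p}. \tag{14}$$
If $\varepsilon<s$, then $n>r$. In this case $(h_k^{-\theta}Y_k)\in\ell^1$ by (12) and (a), while $(c_k)\in\ell^p$. So (14) is finite by Hölder's inequality.

If $\varepsilon=s$, then $n=r$. In this case $(h_k^{-\theta}Y_k)$ is bounded by (a), while $(c_k)\in\ell^q$ by (11). So (14) is again finite.

By (B1), these bounds are uniform in $e$. They remain uniform when $h_0$ is replaced by any $h\in[h_0/2,h_0]$. If $x$ and $x+h_ke$ lie in $O\subset\operatorname{supp}\mu$, then
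$$h_k^{-\theta}|\Delta_{h_ke}z_k(x)|^q=L^{-q}h_k^{-(2+\varepsilon)q}|\Delta_{h_ke}\delta_{h_ke}\Phi(x)|^q .$$
Integrate (14) over $e$ and over the initial scale $h$, the latter against $dh/h$. This gives the hypothesis of (B2) on every ball compactly contained in $O$. ∎

**Proof of Theorem 2.** For $\bar p\ge p$ and $a,b\ge0$ we have
$$|a^{1/\bar p}-b^{1/\bar p}|^{\bar p}\le|a^{1/p}-b^{1/p}|^p.$$
So we may increase $p$ while keeping $\theta$ fixed. A small increase preserves the condition $\varepsilon<s$. In the endpoint case, $\varepsilon=s\le\theta/q-1$ already forces $p>2$. We may therefore assume $p>2$.

Since $\nabla\Phi\in K$, we have $\delta_{he}\Phi\le|K|_eh$. Thus (10) holds with $\beta=1$, $L=2|K|_e$ and any $h_0$. Also $w_k\to\langle D_a^2\Phi\,e,e\rangle$ a.e. Average the bound of Proposition 6(a) over $h_0\in[H,2H]$ against $dh_0/h_0$, and let $H\to\infty$. This proves (a).

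In (b), the functions $w_k$ are bounded in $L^\theta_{loc}(\Omega)$ with $\theta>1$, and they converge to $\partial_{ee}\Phi$ in distributions. Since $e$ is arbitrary, $D^2\Phi\in L^\theta_{loc}(\Omega)$.

Finally, let $\beta=\theta/q-\varepsilon\ge1$. Then (10) holds for every $e$ with $h_0=1$ and $L=2\operatorname{diam}K$, and Proposition 6(b) applies. ∎

## 5. Proof of Theorem 1

Let $\theta=1+p\gamma$. Take $\bar p\ge p$ with $\bar p>\max\{2,\theta\}$, and put
$$u=f^{1/\bar p},\qquad \sigma=\theta/\bar p<1,\qquad \kappa=\bar p/p\in[1,\bar p].$$
We claim that
$$u\in B^\sigma_{\bar p,\kappa}(\mathbb R^d)\subset W^{\sigma,\bar p}(\mathbb R^d). \tag{15}$$

By the arithmetic–geometric mean inequality, $u(x+y)+u(x-y)\ge2u(x)e^{-\delta_yV(x)/(2\bar p)}$. Hence
$$(\delta_yu)^-\le2u\min\{1,(\delta_yV)^+\}.$$
So $N(y):=|y|^{-\sigma}\|(\delta_yu)^-\|_{\bar p}$ satisfies
$$N(y)^\kappa\le2^\kappa|y|^{-\gamma-1/p}\min\{1,\|(\delta_yV)^+\|_{L^p(\mu)}\}.$$
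By (1), $N\in L^\kappa(\mathbb R^d,|y|^{-d}dy)$.

We now use a one-sided form of Marchaud's argument. The identity $\Delta_{2y}u=2\Delta_yu+\delta_yu(\cdot+y)$ gives
$$\|(\Delta_yu)^+\|_{\bar p}\le\tfrac12\|(\Delta_{2y}u)^+\|_{\bar p}+\tfrac12\|(\delta_yu)^-\|_{\bar p}.$$
Iterating, and using $\|u\|_{\bar p}=1$, we get
$$|y|^{-\sigma}\|(\Delta_yu)^+\|_{\bar p}\le\sum_{j\ge0}2^{-j(1-\sigma)}N(2^jy).$$
The right side lies in $L^\kappa(|y|^{-d}dy)$, because this measure is dilation invariant. Since $\|(\Delta_yu)^-\|_{\bar p}=\|(\Delta_{-y}u)^+\|_{\bar p}$, claim (15) follows from (B1).

Theorem 2 now gives $|D^2\Phi|\in L^\theta(\mu)$.

Let $\varepsilon<1$ satisfy (2), that is, $\varepsilon\le\theta-1$ and $\varepsilon\le\theta/p$. Then $\theta/\varepsilon\ge p$ and $\theta/\varepsilon>\max\{2,\theta\}$. If $\theta/\varepsilon>p$, choose $\bar p$ slightly below $\theta/\varepsilon$, so that $\varepsilon<\sigma$. If $\theta/\varepsilon=p$, choose $\bar p=p$, so that $\varepsilon=\sigma$ and $\kappa=1$. In both cases Theorem 2(b) applies with $q=1$. ∎

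## 6. Proof of Theorem 3

As before, we may assume $p>2$. Write $\mu=f\,dx$ and $u=f^{1/p}\in W^{s,p}_{loc}(\Omega)$.

**Step 1: localization in the target.** In case (i), put $U=\operatorname{int}K$. If some $\xi\in\partial\Phi(x)$ lay on $\partial K$, then $\Phi$ would be affine on the ray from $x$ in the direction of an outer normal to $K$ at $\xi$. So strict convexity gives $\partial\Phi(\mathbb R^d)\subset U$. The Legendre transform $\Phi^*$ is finite $\nu$-a.e., hence everywhere on $U$.

In case (ii), $\Phi\in C^{1,\alpha}_{loc}$ by [C2]. Shrink $\Omega$ to a relatively compact ball, and extend $\Phi$ to $\mathbb R^d$ as the supremum of its tangent planes at points of that ball. Then $\nabla\Phi$ is a homeomorphism from $\Omega$ onto an open set $U$. By strict convexity, no point outside $\Omega$ has a subgradient in $U$. Put $g=1$.

In both cases, $\partial\Phi$ maps compact subsets of $\Omega$ to compact subsets of $U$, and $(\partial\Phi)^{-1}$ maps compact subsets of $U$ to compact subsets of $\Omega$. Moreover $\mu(E)=\int_{\partial\Phi(E)}g$ for Borel sets $E\subset\Omega$.

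Given $x_0\in\Omega$, choose a convex body $K'\subset U$ containing $\partial\Phi(x_0)$ in its interior. The function $\chi=\operatorname{dist}(\cdot,\mathbb R^d\setminus K')$ is Lipschitz and log-concave. Put
$$\tilde u=\chi(\nabla\Phi)\,u,\qquad \tilde f=\tilde u^p,\qquad \tilde g=\chi^pg .$$
Then $(\tilde f,\tilde g,\Phi)$ is a transport triple, $\tilde f$ has compact support in $\Omega$, and $\tilde f\ge cf$ near $x_0$.

Consider the following two properties. Each is required to hold for every compact $Q\subset\Omega$ and all sufficiently small $y$, with constants depending on $Q$:
$$(H_\beta):\ \ \sup_Q\delta_y\Phi\le C|y|^{2-\beta};\qquad\qquad (I_r):\ \ \int_Q(\delta_y\Phi)^r\,d\mu\le C|y|^{2r}.$$

**Step 2: if $1<r\le\theta$, then $(I_r)$ implies $\tilde u\in W^{s',p}(\mathbb R^d)$ whenever $s'p<r$. If $(H_\beta)$ also holds, then $(I_{r'})$ holds for all $r'<r/\beta$.**

Let $h=2\sqrt d\,|y|$, and let $x$ be a point of differentiability. The function $\xi\mapsto\Phi(x+\xi)-\Phi(x)-\nabla\Phi(x)\cdot\xi$ is convex and nonnegative. On the convex hull of the points $\pm he_i$ it is at most $\max_i\delta_{he_i}\Phi(x)$. This hull contains the ball of radius $2|y|$, so
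$$|\Delta_y\nabla\Phi(x)|\le|y|^{-1}\max_i\delta_{he_i}\Phi(x)\quad\text{a.e.}$$
Since $\nabla\Phi$ is bounded and $r\le p$, property $(I_r)$ gives $\int_Q|\Delta_y\nabla\Phi|^p\,d\mu\le C|y|^r$. For a suitable compact $Q$ and small $y$, it follows that
$$\|\Delta_y\tilde u\|_p^p\le C\int_Q|\Delta_yu|^p\,dx+C\int_Q|\Delta_y\nabla\Phi|^p\,d\mu\le C|y|^r .$$
This proves the first assertion. The second follows from Proposition 6(a) applied to $(\tilde f,\tilde g,\Phi)$, together with Hölder's inequality and a finite covering.

**Step 3: $(I_r)$ implies $(H_\beta)$ with $\beta=d/(r+d/2)$.**

Let $x\in Q$ and $v=\delta_y\Phi(x)>0$. Take $\xi_\pm\in\partial\Phi(x\pm y)$. Then
$$\xi_-\cdot y<\tfrac12[\Phi(x+y)-\Phi(x-y)]<\xi_+\cdot y .$$
So there is an affine function $\ell$ that equals $\Phi$ at $x\pm y$ and whose gradient is a strict convex combination of $\xi_+$ and $\xi_-$. Put $\xi=\xi_+-\xi_-$. The supporting plane inequalities at $x\pm y$ give
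$$\{\Phi<\ell\}\subset\{x':|\xi\cdot(x'-x)|<\xi\cdot y\}.$$
Hence $\Phi(x')<\ell(x')$ implies $\Phi\ge\ell$ at both points $x'\pm2y$. In particular,
$$\delta_{2y}\Phi\ge v/2\quad\text{on }S:=\{\Phi<\ell-v/4\}. \tag{16}$$
Note that $(\ell-\Phi)(x)=v/2$, so $x\in S$.

As $y\to0$, we have $\operatorname{diam}S\to0$ uniformly for $x\in Q$. Indeed, along any sequence, a subsequence of the functions $\ell$ converges to a supporting plane at a point of $Q$. By strict convexity, this plane touches the graph only at that point. Thus, for small $y$, the set $S$ lies in a fixed compact subset of $\Omega$. Consequently $\mu(S)\ge c|S|$ and $\mu(S)\ge c|\partial\Phi(S)|$.

Alexandrov's estimate (see [F]) states that $\|w\|_\infty^d\le C_d|S|\,|\partial w(S)|$ for a convex function $w$ vanishing on the boundary of a bounded convex set $S$. Applied to $w=\Phi-\ell+v/4$, it gives $\mu(S)\ge cv^{d/2}$. Now (16) and $(I_r)$ give $v^{r+d/2}\le C|y|^{2r}$, which is the claim.

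**Step 4: iteration.** Property $(H_1)$ holds because $\Phi$ is Lipschitz. Property $(I_\theta)$ also holds. In case (i) this is Proposition 6(a) with $\beta=1$. In case (ii) we have $(H_{\beta_0})$ for some $\beta_0<1$ by [C2], and $(I_{r_0})$ for some $r_0>1$ by [DFS, S]. Finitely many applications of Step 2 then give $(I_\theta)$.

Let $\bar\beta\le1$ be the infimum of those $\beta>0$ for which $(H_\beta)$ holds. By Step 2, $(I_r)$ holds for all $r<\theta/\bar\beta$. If $\bar\beta>0$, Step 3 gives
$$\bar\beta\le\frac{d}{\theta/\bar\beta+d/2},$$
that is, $\bar\beta\le2-2\theta/d$. So in every case $\bar\beta\le\beta_*$. Letting $y\to0$ in $(I_r)$, with $r>1$, proves the $L^r$ assertion.

For the Besov assertion, choose $s'<s$ so close to $s$ that $s'p>1$, $\varepsilon<s'$ and $\beta:=s'p/q-\varepsilon>\beta_*$. Then $(H_\beta)$ holds, and $\tilde u\in W^{s',p}$ by Step 2. Proposition 6(b) gives $D^2\Phi\in W^{\varepsilon,q}$ near $x_0$. ∎

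## 7. Examples and proof of Theorem 4

We ignore the normalization of total mass. Fix a smooth function $\alpha\ge0$ on $\mathbb R$ with $\alpha=0$ on $[-2,2]$ and $\alpha(t)=|t|$ for $|t|\ge3$. Let $\varphi''=e^{-\alpha}$, and put
$$\Phi_0(x)=\sum_i\varphi(x_i),\qquad \bar V(x)=\sum_i\alpha(x_i).$$
Then $\nabla\Phi_0$ is a diffeomorphism onto an open cube, and it pushes $e^{-\bar V}dx$ to Lebesgue measure on that cube. The first and second derivatives of $\bar V$ are bounded.

**Proposition 7.** *Let $1<\theta<d$ and $0<\beta<\beta_*(\theta)$. There exist a bounded, compactly supported function $H$ and a strictly convex $\Phi\in C^1(\mathbb R^d)$ with the following properties.*

1. *With $f=e^{H-\bar V}$, we have $\det D^2\Phi=f$ in the Alexandrov sense, and $\nabla\Phi$ pushes $f\,dx$ to Lebesgue measure on a cube.*
2. *Let $p\ge1$ and $0<\sigma<\theta/p$. Then $\|\Delta_yH\|_p\le C|y|^\sigma$ if $\sigma\le1$, and $\|\delta_yH\|_p\le C|y|^\sigma$ if $\sigma\le2$.*
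3. *$D^2\Phi\notin L^r_{loc}$ for $r>\theta/\beta$. Also $D^2\Phi\notin W^{\varepsilon,q}_{loc}$ for $q\ge1$ and $\varepsilon\in(0,1)$ with $\varepsilon>\theta/q-\beta$.*

*Proof.* Let $\mathbb B$ be the closed unit ball and $c_0=1/(32d)$. For a small $\rho>0$, to be fixed below, put
$$M=\rho^{-\beta},\qquad t=\rho^{2-\beta},\qquad P=\operatorname{diag}\big(M,M^{-\frac1{d-1}},\dots,M^{-\frac1{d-1}}\big),$$
$$R=\sqrt t\,P^{-1/2},\qquad \Sigma=[-c_0/M,c_0/M]\times[-c_0,c_0]^{d-1}.$$
Note that $\det P=1$.

*The building block.* Choose a smooth even function $\phi_1$ with $\phi_1(0)=0$, $\phi_1''>0$, $|\phi_1'|\le2c_0$, and $\phi_1''=M$ on $[-c_0/M,c_0/M]$. Put
$$\phi_0=\tfrac12|x|^2,\qquad \phi=\tfrac18+\phi_1(x_1)+\tfrac12M^{-\frac1{d-1}}\sum_{i\ge2}x_i^2 .$$
For small $\rho$ we have $1/8\le\phi\le1/4$ on $\mathbb B$. Thus $\phi-\phi_0>1/16$ on $\Sigma$, and $\phi-\phi_0<-1/16$ for $4/5\le|x|\le1$.

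Let $\eta$ be smooth and convex with $\eta(a)=|a|$ for $|a|\ge1/16$. Define
$$\psi=\tfrac12[\phi+\phi_0+\eta(\phi-\phi_0)]\ \text{ on }\mathbb B,\qquad \psi=\phi_0\ \text{ elsewhere}.$$
Then $\psi$ is smooth and $D^2\psi>0$. Moreover $D^2\psi=P$ on $\Sigma$, and $\psi=\phi_0$ for $|x|\ge4/5$. The smooth function $H_0=\log\det D^2\psi$ vanishes on $\Sigma$ and for $|x|\ge4/5$.

*Packing.* The ellipsoid $R\mathbb B$ has semi-axis $\rho$ in the direction $e_1$. Its other semi-axes lie in $[\rho,\rho^{1-\beta}]$, and $\det R=t^{d/2}$. Since $\beta<1$, for small $\rho$ the box $\Sigma$ contains at least $c(d)\rho^\beta t^{-d/2}$ disjoint translates of $R\mathbb B$.

The number
$$N=\rho^\theta t^{-d/2}=\rho^{\theta-d+d\beta/2}$$
tends to infinity as $\rho\to0$, because $\beta<2-2\theta/d$. It is also $o(\rho^\beta t^{-d/2})$, because $\theta>\beta$. Fix a small $\rho$ for which $N$ is an integer. Choose maps $S_j(x)=x_j+Rx$, $1\le j\le N$, whose images $S_j\mathbb B$ are disjoint subsets of $\Sigma$. From now on, constants may depend on $\rho$.

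*Iteration.* For a word $J=(j_1,\dots,j_n)$, let $S_J=S_{j_1}\circ\dots\circ S_{j_n}$. Put $F_n=\bigcup_{|J|=n}S_J\mathbb B$. Then $F_0=\mathbb B$ and $|F_n|=\rho^{n\theta}|\mathbb B|$. Define
$$\Phi_{n+1}=\Phi_n+t^n\sum_{|J|=n}(\psi-\phi_0)\circ S_J^{-1},\qquad H_n=\sum_{|J|=n}H_0\circ S_J^{-1}.$$
By induction, $D^2\Phi_n=P^n$ on $F_n$, and
$$D^2\Phi_{n+1}=P^{n/2}\,(D^2\psi\circ S_J^{-1})\,P^{n/2}\quad\text{on }S_J\mathbb B,\ |J|=n. \tag{17}$$
So each $\Phi_n$ is smooth with positive definite Hessian, and
$$\det D^2\Phi_n=\exp\Big(\sum_{k<n}H_k-\bar V\Big).$$
The function $H_n$ vanishes outside $F_n\setminus F_{n+1}$, so $H=\sum_nH_n$ is bounded. Since $\Phi_n-\Phi_0$ is bounded, $\nabla\Phi_n$ is a diffeomorphism onto the same cube as $\nabla\Phi_0$.

We have $\|\Phi_{n+1}-\Phi_n\|_{C^1}\le C\rho^{n(1-\beta)}$. So $\Phi_n$ converges in $C^1$ to a convex function $\Phi$. Property 1 follows from dominated convergence and the weak continuity of Monge–Ampère measures. Off the closed set $\bigcap_nF_n$, which contains no segment, $\Phi$ is smooth with positive definite Hessian. Hence $\Phi$ is strictly convex.

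*Property 2.* Since $\|R^{-1}\|=1/\rho$, we have $\|D^kH_n\|_p\le C\rho^{n(\theta/p-k)}$ for $k=0,1,2$. For $k=1,2$, a difference of $H$ of order $k$ and step $y$ therefore has $L^p$ norm at most
$$C\sum_n\rho^{n\theta/p}\min\{1,|y|\rho^{-n}\}^k\le C|y|^\sigma\sum_n\rho^{n(\theta/p-\sigma)}\qquad(\sigma\le k).$$
The last series converges.

*Property 3.* Choose a small ball $O\subset\Sigma\setminus F_1$ and $a>0$ with $O+ae_1\subset\{4/5<|x|<1\}$. The set $O_n=\bigcup_{|J|=n}S_JO$ has measure $|O|\rho^{n\theta}$. By (17), $\partial_{11}\Phi=M^{n+1}$ on $O_n$, and $\partial_{11}\Phi=M^n$ on $O_n+a\rho^ne_1$. Hence, for every $n$,
$$\int_{\mathbb B}(\partial_{11}\Phi)^r\,dx\ge c\rho^{n(\theta-\beta r)},\qquad \|\Delta_{a\rho^ne_1}\partial_{11}\Phi\|_{L^q(\mathbb B)}\ge c\rho^{n(\theta/q-\beta)} .$$
The first bound tends to infinity if $r>\theta/\beta$. By (B1), the second rules out $W^{\varepsilon,q}_{loc}$ if $\varepsilon>\theta/q-\beta$. ∎

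In this example, $V=\bar V-H$ is the sum of a Lipschitz function and a bounded function. By property 2, all the hypotheses of [KT] hold whenever $1+p\gamma<\theta$. Likewise $f^{1/p}\in W^{s,p}(\mathbb R^d)$ whenever $sp<\theta$ and $s<1$. In that case the example fits setting (i) of Theorem 3, and it fits setting (ii) on every ball.

**A second example.** For $0<\sigma<1$, let $H$ be the Weierstrass function $\sum_{k\ge1}2^{-k\sigma}\cos(2^k\pi t)$ multiplied by a smooth cutoff that is supported in $(-2,2)$ and equals $1$ on $[-1,1]$. Then $H\in C^\sigma$. The size of the Fourier coefficients shows that $H\notin W^{\varepsilon,1}(-1,1)$ for $\varepsilon>\sigma$.

In the first summand of $\Phi_0$, replace $\varphi''$ by $e^{H-\alpha}$. The resulting potential is strictly convex. Its gradient pushes $e^{H(x_1)-\bar V(x)}dx$ to Lebesgue measure on a box. The hypotheses of [KT] hold if $\gamma+1/p<\sigma$, and those of Theorem 3 hold if $s<\sigma$. But $\partial_{11}\Phi=e^{H(x_1)}$ for $|x_1|<2$. So $D^2\Phi\notin W^{\varepsilon,q}_{loc}$ for any $\varepsilon>\sigma$ and $q\ge1$.

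**Proof of Theorem 4.** (a) If $\varepsilon>\gamma+1/p$, use the second example with $\gamma+1/p<\sigma<\varepsilon$.

Otherwise $p\gamma<\varepsilon<1$. Then $\theta=1+p\gamma\le d/2$, so $\beta_*(\theta)=1$. Use Proposition 7 with parameters $(\theta',\beta)$, where $\theta'>\theta$ and $\beta<\beta_*(\theta')$ are so close to $\theta$ and $1$ that $\theta'-\beta<\varepsilon$.

(b) If $\varepsilon>s$, use the second example with $s<\sigma<\varepsilon$.

The remaining cases are $\theta/q-\beta_*<\varepsilon\le s$ and $r>\theta/\beta_*$. Since $s\le\theta/q$, each of them forces $\beta_*>0$, that is, $\theta<d$. Use Proposition 7 with $\theta'>\theta$ and $\beta<\beta_*(\theta')$ sufficiently close to $\theta$ and $\beta_*(\theta)$. ∎

## References

[C1] L. A. Caffarelli, Interior $W^{2,p}$ estimates for solutions of the Monge–Ampère equation, *Ann. of Math.* 131 (1990).

[C2] L. A. Caffarelli, Some regularity properties of solutions of Monge–Ampère equation, *Comm. Pure Appl. Math.* 44 (1991).

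[CM] T. C. Collins, C. Mooney, Dimension of the minimum set for the real and complex Monge–Ampère equations in critical Sobolev spaces, arXiv:1703.05257.

[DF] G. De Philippis, A. Figalli, $W^{2,1}$ regularity for solutions of the Monge–Ampère equation, *Invent. Math.* 192 (2013).

[DFS] G. De Philippis, A. Figalli, O. Savin, A note on interior $W^{2,1+\varepsilon}$ estimates for the Monge–Ampère equation, *Math. Ann.* 357 (2013).

[DS] R. DeVore, R. Sharpley, Besov spaces on domains in $\mathbb R^d$, *Trans. Amer. Math. Soc.* 335 (1993).

[F] A. Figalli, *The Monge–Ampère Equation and Its Applications*, EMS, 2017.

[G] M. Gwóźdź, Dimension-free Lipschitz bounds for Brenier maps to compact log-concave targets, arXiv:2608.15906.

[H] Q. Huang, On the mean oscillation of the Hessian of solutions to the Monge–Ampère equation, *Adv. Math.* 207 (2006).

[K] A. V. Kolesnikov, On Sobolev regularity of mass transport and transportation inequalities, arXiv:1007.1103.

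[KT] A. V. Kolesnikov, S. Yu. Tikhonov, Regularity of the Monge–Ampère equation in Besov's spaces, *Calc. Var. Partial Differential Equations* 49 (2014), 1187–1197.

[LYYZ] X. Lu, J. Yan, B. Yu, Y. Zhou, Sharp Hessian integrability for the planar Monge–Ampère equation, arXiv:2610.21956.

[Mc] R. J. McCann, A convexity principle for interacting gases, *Adv. Math.* 128 (1997).

[Mo] C. Mooney, Some counterexamples to Sobolev regularity for degenerate Monge–Ampère equations, *Anal. PDE* 9 (2016).

[S] T. Schmidt, $W^{2,1+\varepsilon}$ estimates for the Monge–Ampère equation, *Adv. Math.* 240 (2013), 672–689.

[T] H. Triebel, *Theory of Function Spaces III*, Birkhäuser, 2006.

[W] X.-J. Wang, Some counterexamples to the regularity of Monge–Ampère equations, *Proc. Amer. Math. Soc.* 123 (1995).
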